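\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,boxedminipage}

\newcommand{\problemdef}[3]{
\begin{center}
\begin{boxedminipage}{.99\textwidth}
\textsc{#1}\\[2pt]
\begin{tabular}{r p{0.8\textwidth}}
\textit{Instance:} & #2\\
\textit{Question:} & #3
\end{tabular}
\end{boxedminipage}
\end{center}}
\newcommand{\NP}{{\sf NP}}
\newcommand{\ssi}{\subseteq_i}

\title{A Short Proof of the Subset Feedback Vertex Set Dichotomies for $H$-Free Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A Short Proof of the Subset Feedback Vertex Set Dichotomies}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Given a graph and a set $T$ of its vertices, {\sc Subset Feedback Vertex Set} asks for few vertices whose deletion destroys all cycles through~$T$. Its weighted variant asks for such vertices of small total weight. Paesani, Paulusma and Rz\k{a}\.zewski determined the complexity of both problems on $H$-free graphs for every graph~$H$. We give a short and elementary proof of their two dichotomies, which needs neither their case analysis nor the theory of mim-width. It rests on the observation that an $(sP_1+P_4)$-free graph with $s+2$ vertices at pairwise distance at least~$3$ is $P_4$-free.
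\end{abstract}

\section{Introduction}\label{s-intro}

Graph transversal problems ask how cheaply all subgraphs of a given kind can be destroyed by deleting vertices. For {\sc Feedback Vertex Set} these subgraphs are the cycles. In the subset version, the graph $G=(V,E)$ comes with a set $T\subseteq V$ of {\it terminals}, and only the {\it $T$-cycles}, the cycles that pass through a terminal, have to be destroyed.

\problemdef{Weighted Subset Feedback Vertex Set}
{a graph $G=(V,E)$, terminals $T\subseteq V$, weights $w:V\to\mathbb{Q}^+$ and a rational bound $k$.}
{can all $T$-cycles be destroyed by deleting vertices of total weight at most $k$?}

\noindent
Taking $w\equiv 1$ gives {\sc Subset Feedback Vertex Set}, and taking $T=V$ as well gives {\sc Feedback Vertex Set}.

We write $H\ssi G$ if $G$ has an induced subgraph isomorphic to $H$, and we call $G$ {\it $H$-free} otherwise. The path on $r$ vertices is $P_r$, the sign $+$ stands for disjoint union, and $sG$ consists of $s$ disjoint copies of $G$. The hard cases of the two problems on $H$-free graphs all come from the following earlier results.

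\begin{theorem}\label{t-hard}
The following problems are \NP-complete:
\begin{enumerate}
\item[(i)] {\sc Feedback Vertex Set} on graphs of girth at least $g$, for each fixed $g\geq 3$~\cite{Po74}, and on line graphs~\cite{Mu17};
\item[(ii)] {\sc Subset Feedback Vertex Set} on split graphs~\cite{FHKPV14};
\item[(iii)] {\sc Weighted Subset Feedback Vertex Set} on $5P_1$-free graphs~\cite{PT20}.
\end{enumerate}
\end{theorem}

\noindent
On the positive side, Papadopoulos and Tzimas gave polynomial-time algorithms for the weighted problem on $P_4$-free graphs~\cite{PT19} and $4P_1$-free graphs~\cite{PT20}. Brettell, Johnson and Paulusma~\cite{BJP21} added the $(3P_1+P_2)$-free and the $(P_1+P_3)$-free graphs. The unweighted problem was solved for $(sP_1+P_3)$-free graphs by Brettell et al.~\cite{BJPP22}. Paesani, Paulusma and Rz\k{a}\.zewski then completed both classifications.

\begin{theorem}[\cite{PPR22}]\label{t-dicho}
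Let $H$ be a graph. If $H\ssi 2P_1+P_4$, then {\sc Weighted Subset Feedback Vertex Set} has a polynomial-time algorithm on $H$-free graphs. For all other $H$ it is \NP-complete on $H$-free graphs.
\end{theorem}

\begin{theorem}[\cite{PPR22}]\label{t-dicho2}
Let $H$ be a graph. If $H\ssi sP_1+P_4$ for some $s\geq 0$, then {\sc Subset Feedback Vertex Set} has a polynomial-time algorithm on $H$-free graphs. For all other $H$ it is \NP-complete on $H$-free graphs.
\end{theorem}

\noindent
Their proof examines the vertices of small degree in the graph left after an optimal deletion. If $s$ of these are independent, it invokes the algorithm of Bergougnoux, Papadopoulos and Telle~\cite{BPT22} for graphs of bounded mim-width. Otherwise few terminals are left. For the weighted problem it then treats separately a single terminal of degree at most~$1$, of degree~$2$ and of degree~$3$, and a pair of adjacent terminals. The last two cases split further and need several arguments that exhibit an induced $2P_1+P_4$.

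\subsection{Our Results}\label{s-ours}

We give a simpler proof of Theorems~\ref{t-dicho} and~\ref{t-dicho2}. Section~\ref{s-w} contains the weighted algorithm for $(2P_1+P_4)$-free graphs, and Section~\ref{s-u} contains the unweighted algorithm for $(sP_1+P_4)$-free graphs. Their only external ingredients are two textbook facts, which we state in Section~\ref{s-pre}.

As in~\cite{PPR22}, these two algorithms and Theorem~\ref{t-hard} imply the dichotomies. Indeed, both problems are hard if $H$ has a cycle, since graphs of large girth are then $H$-free. They are also hard if $H$ has an induced claw $K_{1,3}$ or an induced $2P_2$, since line graphs are claw-free and split graphs are $2P_2$-free. Any other $H$ equals $tP_1+P_r$ for some $t\geq 0$ and $1\leq r\leq 4$, which gives Theorem~\ref{t-dicho2}. The weighted problem is in addition hard if $5P_1\ssi H$. If $5P_1\not\ssi H$, then either $t\leq 2$, or $t=3$ and $r\leq 2$. In both cases $H\ssi 2P_1+P_4$, which gives Theorem~\ref{t-dicho}.

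Our main idea is to count components instead of examining degrees. Let $F$ be the graph left after an optimal deletion in an $(sP_1+P_4)$-free graph. If removing a few vertices breaks $F$ into at least $s+2$ components, then we can find, in a polynomial number of guesses, a graph that contains $F$ and is $P_4$-free up to a few vertices. This step, through Lemma~\ref{l-far}, is the only place where the forbidden subgraph is used. If $F$ cannot be broken in this way, then a direct count shows that $F$ has few terminals, that these have few neighbours, and that, if there is any terminal at all, the rest of $F$ has at most $s$ components. For $s=2$, what remains is an independent set problem in a bipartite graph.

The new points are Lemma~\ref{l-far} and the division into two types of solutions that it permits. The other ideas have earlier sources. Reducing to graphs that are $P_4$-free up to a few vertices comes from~\cite{PPR22}, and the analysis there of a terminal of degree~$3$ is the closest precursor of Lemma~\ref{l-far}. Guessing the closed neighbourhood of the terminals and finishing in a bipartite graph is how Papadopoulos and Tzimas~\cite{PT20} handle $4P_1$-free graphs. The comparison with $G-T$ in Section~\ref{s-u} appears in~\cite{BJPP22,PPR22,PT20}. Lemma~\ref{l-dp} is a standard dynamic program over finitely many types. It also follows from~\cite{BPT22} or~\cite{CMR00}, but we prove it directly.

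\section{Preliminaries}\label{s-pre}

Graphs are finite and simple. Let $G=(V,E)$ be a graph on $n$ vertices. We write $N(v)$ for the set of neighbours of $v$ in $G$, and $G[X]$ and $G-X$ for the subgraphs induced by $X$ and by $V\setminus X$. Two disjoint vertex sets are {\it complete} to each other if all edges between them are present, and {\it anticomplete} if none is. We use the following classical facts.

\begin{itemize}
\item[(F1)] A $P_4$-free graph with at least two vertices is disconnected or has a disconnected complement~\cite{Se74}. So its vertex set can be split, in polynomial time, into two nonempty sets that are complete or anticomplete to each other.
\item[(F2)] An independent set of maximum weight in a bipartite graph can be found in polynomial time, by computing a minimum cut (see~\cite{Sc03}).
\end{itemize}

\noindent
Following~\cite{PPR22}, a {\it solution} for $(G,T,w)$ is an induced subgraph of $G$ without $T$-cycles. Its weight is the total weight of its vertices, and our task is to find a heaviest solution. Note that $G-T$ is always a solution.

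A vertex lies on a cycle exactly when two of its neighbours are joined by a path that avoids it. This gives the following lemma.

\begin{lemma}\label{l-test}
An induced subgraph $F$ of $G$ is a solution if and only if, for every terminal $u$ of $F$, the neighbours of $u$ in $F$ lie in pairwise different components of $F-u$.
\end{lemma}

\noindent
In particular, solutions can be recognized in polynomial time, and both problems belong to \NP.

\section{The Weighted Variant}\label{s-w}

Here we solve {\sc Weighted Subset Feedback Vertex Set} on $(2P_1+P_4)$-free graphs.

\smallskip
\noindent
{\bf Outline.}
Section~\ref{s-p4} gives a condition that forces a graph to be $P_4$-free, and an algorithm for graphs that are $P_4$-free up to a few vertices. Section~\ref{s-types} divides the solutions into two types. It deals with the first type and describes the structure of the second. Both sections apply to every $s\geq 0$ and are used again in Section~\ref{s-u}. Only Section~\ref{s-algo} assumes that $s=2$.

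\subsection{Almost $P_4$-Free Graphs}\label{s-p4}

We begin with the key observation.

\begin{lemma}\label{l-far}
Let $G$ be an $(sP_1+P_4)$-free graph with an independent set $I$ of size $s+2$. If no vertex has two neighbours in $I$, then $G$ is $P_4$-free.
\end{lemma}

\begin{proof}
Suppose that some component contains two vertices of $I$. Choose distinct $x,y\in I$ whose distance $d$ is as small as possible, and let $P$ be a shortest path between them. By assumption $d\geq 3$, so $P$ contains an induced $P_4$. If some $z\in I\setminus\{x,y\}$ were on $P$ or had a neighbour on $P$, then
\[
\operatorname{dist}(x,z)+\operatorname{dist}(z,y)\leq d+2<2d,
\]
contrary to the choice of $x$ and $y$. Hence this $P_4$ and the $s$ vertices of $I\setminus\{x,y\}$ induce $sP_1+P_4$, a contradiction.

So the vertices of $I$ lie in $s+2$ different components. An induced $P_4$ would now form an induced $sP_1+P_4$ with $s$ vertices of $I$ from outside its own component.
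\qed
\end{proof}

\begin{lemma}\label{l-dp}
Fix $p\geq 1$. Given $(G,T,w)$ and a set $Z$ of at most $p$ vertices such that $G-Z$ is $P_4$-free, we can find a heaviest solution in polynomial time.
\end{lemma}

\begin{proof}
A chord divides a cycle into two shorter cycles that together cover its vertices. So a graph with a $T$-cycle has an induced $T$-cycle. Moreover, an induced cycle of $G$ has at most $4p$ vertices: if it avoids $Z$ it has at most four, and otherwise deleting $Z$ from it leaves at most $p$ paths with at most three vertices each.

Give each $v\in V\setminus Z$ a label that records $N(v)\cap Z$ and whether $v\in T$. The {\it type} of a set $X\subseteq V\setminus Z$ is the set of labelled graphs on at most $4p$ vertices, up to isomorphism and including the empty graph, that occur as induced subgraphs of $G[X]$. The number of types is bounded by a function of $p$, and the type of a set can be computed in polynomial time. Types have two properties.
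\begin{itemize}
\item[(a)] For each $Z'\subseteq Z$, the type of $X$ determines whether $G[X\cup Z']$ is a solution. Indeed, let $C$ be an induced $T$-cycle of $G[X\cup Z']$, and let $X'$ have the same type as $X$. Replacing $C-Z$ by an equally labelled copy in $G[X']$ gives a $T$-cycle of $G[X'\cup Z']$.
\item[(b)] Let $M_1,M_2\subseteq V\setminus Z$ be complete or anticomplete to each other. For $X_1\subseteq M_1$ and $X_2\subseteq M_2$, the types of $X_1$ and $X_2$ determine the type of $X_1\cup X_2$. Indeed, an induced subgraph of $G[X_1\cup X_2]$ consists of one of $G[X_1]$ and one of $G[X_2]$, with all edges or no edges between them, respectively.
\end{itemize}
Starting from $M=V\setminus Z$, we recursively compute a list $L(M)$ that holds one heaviest subset of $M$ of each type occurring among the subsets of $M$. This is trivial if $|M|\leq 1$. Otherwise we split $M$ into $M_1$ and $M_2$ by (F1), form all sets $X_1\cup X_2$ with $X_1\in L(M_1)$ and $X_2\in L(M_2)$, and keep a heaviest one of each type. This is correct by~(b). There are $O(n)$ calls, and all lists have bounded length. By~(a), some graph $G[X\cup Z']$ with $X\in L(V\setminus Z)$ and $Z'\subseteq Z$ is a heaviest solution, and we try them all.
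\qed
\end{proof}

\subsection{Two Types of Solutions}\label{s-types}

Fix $s\geq 0$ and put $p=2(s+1)^2$. We call a solution $F$ {\it scattered} if there is a set $Z\subseteq V(F)$ with $|Z|\leq p$ such that $F-Z$ has at least $s+2$ components.

\begin{lemma}\label{l-scat}
If $G$ is $(sP_1+P_4)$-free, then we can find in polynomial time a solution that is at least as heavy as every scattered solution.
\end{lemma}

\begin{proof}
We try every set $Z\subseteq V$ with $|Z|\leq p$ and every independent set $I\subseteq V\setminus Z$ of size $s+2$. Let $Y$ consist of the vertices of $V\setminus Z$ with at most one neighbour in~$I$. Then $I\subseteq Y$, and $G[Y]$ is $P_4$-free by Lemma~\ref{l-far}. So Lemma~\ref{l-dp} gives a heaviest solution contained in $G[Y\cup Z]$. We return a heaviest one among these solutions and $G-T$.

Let $F$ be scattered, with a set $Z$ as in the definition. Form $I$ by taking one vertex from each of $s+2$ components of $F-Z$. No vertex of $F-Z$ has neighbours in two of these components, so $V(F)\subseteq Y\cup Z$ for this choice of $Z$ and $I$.
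\qed
\end{proof}

\noindent
The description of the remaining solutions holds in every graph.

\begin{lemma}\label{l-rest}
Let $F$ be a solution that is not scattered. Let $U=T\cap V(F)$, and let $R$ be the set of vertices of $F-U$ with a neighbour in $U$. Then $|U|\leq 2s+2$ and $|R|\leq p$. If $U\neq\emptyset$, then $F-(U\cup R)$ has at most $s$ components.
\end{lemma}

\begin{proof}
For each $u\in U$, the graph $F-u$ has at most $s+1$ components. By Lemma~\ref{l-test}, $u$ therefore has degree at most $s+1$ in $F$.

The graph $F[U]$ is a forest. If $|U|\geq 2s+3$, it thus has an independent set of size $s+2$. Deleting the at most $(s+2)(s+1)\leq p$ neighbours of this set from $F$ leaves at least $s+2$ isolated vertices, a contradiction. So $|U|\leq 2s+2$, and $|R|\leq (s+1)|U|\leq p$.

It follows that $F-R$ has at most $s+1$ components. Since $F-R$ is the disjoint union of $F[U]$ and $F-(U\cup R)$, the last claim holds.
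\qed
\end{proof}

\subsection{The Algorithm}\label{s-algo}

We now take $s=2$, so $p=18$ and $|U\cup R|\leq 24$ in Lemma~\ref{l-rest}.

\begin{theorem}\label{t-w}
There is a polynomial-time algorithm for {\sc Weighted Subset Feedback Vertex Set} on $(2P_1+P_4)$-free graphs.
\end{theorem}

\begin{proof}
We make a list of candidates and return a heaviest candidate that is a solution. The first two candidates are $G-T$ and the solution from Lemma~\ref{l-scat}. We add one more for every choice of a set $Z\subseteq V$ with $|Z|\leq 24$ and two subsets $Z_1,Z_2\subseteq Z\setminus T$, as follows. Let
\[
W_i=\{v\in V\setminus (T\cup Z) \;:\; N(v)\cap Z\subseteq Z_i\}\qquad (i=1,2).
\]
We find sets $X_1\subseteq W_1$ and $X_2\subseteq W_2$ that are disjoint and anticomplete and, subject to this, have maximum total weight. The candidate is $G[Z\cup X_1\cup X_2]$.

To find $X_1$ and $X_2$, form a bipartite graph on disjoint copies of $W_1$ and $W_2$, with the weights inherited from $G$, in which $x\in W_1$ is adjacent to $y\in W_2$ if $x=y$ or $xy\in E$. Its independent sets are exactly the admissible pairs $(X_1,X_2)$, so (F2) applies. Hence the algorithm runs in polynomial time.

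For correctness, let $F$ be a heaviest solution. If $F$ has no terminal or is scattered, then one of the first two candidates is optimal. Otherwise, take $U$ and $R$ from Lemma~\ref{l-rest} and put $Z=U\cup R$. Then $|Z|\leq 24$, and $F-Z$ has at most two components. Call their vertex sets $A_1$ and $A_2$, using the empty set for a missing component. Let $Z_i$ be the set of vertices of $Z$ with a neighbour in $A_i$. Then $Z_i\subseteq R\subseteq Z\setminus T$, so the algorithm considers $Z,Z_1,Z_2$. Let $F'=G[Z\cup X_1\cup X_2]$ be the resulting candidate. As $(A_1,A_2)$ is an admissible pair, $F'$ is at least as heavy as $F$.

It remains to show that $F'$ is a solution. Suppose that a terminal $u$ lies on a cycle $C$ of $F'$. Then $u\in U$. Since $u\notin Z_1\cup Z_2$, it has no neighbour in $X_1\cup X_2$, so both ends of the path $C-u$ are in $Z$. Consider a maximal subpath of $C-u$ outside $Z$. As $X_1$ and $X_2$ are anticomplete, it lies in a single $X_i$. The vertices just before and just after it therefore belong to $Z_i$, and so they are also joined by a path through the connected set $A_i$. Rerouting every such subpath turns $C-u$ into a walk in $F-u$ between two distinct neighbours of $u$. This contradicts Lemma~\ref{l-test}.
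\qed
\end{proof}

\section{The Unweighted Variant}\label{s-u}

With unit weights, the bound on the number of terminals in Lemma~\ref{l-rest} is already enough.

\begin{theorem}\label{t-u}
For each fixed $s\geq 0$, there is a polynomial-time algorithm for {\sc Subset Feedback Vertex Set} on $(sP_1+P_4)$-free graphs.
\end{theorem}

\begin{proof}
Let $F$ be a largest solution. If $F$ is scattered, then Lemma~\ref{l-scat} finds a solution of the same size. Otherwise $F$ contains at most $2s+2$ terminals, by Lemma~\ref{l-rest}. Since $F$ is no smaller than the solution $G-T$, it then omits at most $2s+2$ vertices of $V\setminus T$. So $V(F)$ differs from $V\setminus T$ in at most $4s+4$ vertices. We test all $O(n^{4s+4})$ such vertex sets and return a largest solution among those found and the one from Lemma~\ref{l-scat}.
\qed
\end{proof}

\noindent
By Section~\ref{s-ours}, this completes the proofs of Theorems~\ref{t-dicho} and~\ref{t-dicho2}.

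\section{Conclusions}\label{s-con}

We derived both dichotomies from a single division of the solutions into two types. We chose the constants to keep the proof short, and our algorithms make more guesses than those of~\cite{PPR22}.

The proof also explains why the weighted dichotomy stops at $2P_1+P_4$. With $s$ sets $Z_1,\ldots,Z_s$ in place of two, the proof of Theorem~\ref{t-w} reduces the weighted problem on $(sP_1+P_4)$-free graphs to finding heaviest independent sets in $s$-partite graphs. This is a cut problem for $s=2$. For $s=3$ it is the weighted form of {\sc Vertex Cover} on tripartite graphs, the problem from which Theorem~\ref{t-hard}(iii) is derived in~\cite{PT20}.

Our method does not settle the cases of {\sc (Weighted) Subset Odd Cycle Transversal} left open in~\cite{PPR22}. Lemma~\ref{l-far} is still available for that problem, but Lemma~\ref{l-rest} fails when only odd $T$-cycles are forbidden. A large balanced complete bipartite graph with $T=V$ has no odd cycle and many terminals, and it stays connected when a few vertices are deleted.

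\end{document}
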